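\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Witt}{Witt}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\KO}{KO}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ho}{H}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Cp}{\mathbb{C}}
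\newcommand{\Gm}{\mathbb{G}_m}

\title{Orientation data under arbitrary derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\subsection{Motivation of the paper}
To define the motivic Donaldson--Thomas invariants of a 3-Calabi-Yau category one needs \emph{orientation data} \cite{KS}. This is a square root of the superdeterminant of the endomorphism complex, compatible with extensions. In practice the square root is read off from a presentation of the category, such as a quiver with potential. A category has many presentations, so one would like to know that they give the same answer.

Davison raises this question in \cite[Section 8.1]{Dav}. He observes that a non-minimal presentation can change the answer. He then proves that cluster mutation does not change it, which is Conjecture 12 of \cite{KS}, and he treats some further tilts at spherical objects. Since then, Shi \cite{Shi} has shown that on local $\mathbb{P}^2$ the quiver orientation data is compatible with tensoring by $\mathcal{O}(1)$, and agrees with the orientation data coming from the surface. Kidwai and Williams \cite{KW} have proved invariance under simple tilts for categories attached to surfaces with orbifold points. (For the separate problem of existence on compact threefolds, see Joyce and Upmeier \cite{JU}.)

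Each of these comparisons starts from a formula for the equivalence. Here we deal with equivalences about which we know only that they respect the Calabi-Yau structure. Write $\DD(Q,W)$ for the 3-Calabi-Yau category generated by the simple modules of a quiver with potential. Potentials may be formal, and contain only cycles of length at least three. Loops and 2-cycles are allowed in $Q$.

\begin{mainthm}\label{A}
Suppose that $W$ is homogeneous of odd degree for some assignment of integer degrees to the arrows of $Q$. Then, for every $(Q',W')$, every Calabi-Yau equivalence $\DD(Q,W)\to\DD(Q',W')$ preserves the canonical orientation data.
\end{mainthm}

No grading is assumed on $(Q',W')$ or on the equivalence. The hypothesis holds for the zero potential, for every cubic potential, and for every potential with a cut, that is, a set of arrows met exactly once by each term. The theorem we prove also allows the more general presentations of \cite[Theorem 6.4.2]{Dav}.

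The category $\DD(Q,W)$ sees only nilpotent modules. To include all finite-dimensional modules, or all compactly supported sheaves on a local surface, one uses Keller's Calabi-Yau completions $\Pi_3(A)$ \cite{Kel}.

\begin{mainthm}\label{B}
Let $A$ and $B$ be dg categories of finite type. Every Morita equivalence $\Pi_3(A)\simeq\Pi_3(B)$ respecting the Calabi-Yau structures preserves the canonical orientation data, in the constructible sense of \cite{KS,Dav}.

Suppose also that the ground field is $\Cp$, and that $B$ is the derived category of a smooth projective variety, or a finite-dimensional algebra of finite global dimension. Then the two square roots are isomorphic algebraically, on the whole moduli stack of objects.
\end{mainthm}

It is natural to hope that Theorem \ref{A} holds with no grading, at least for the generic potentials on quivers without loops or 2-cycles that occur in cluster theory. This is false, and a different choice of orientation data does not help.

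\begin{mainthm}\label{C}
\begin{enumerate}
\item Let $Q$ be an oriented triangle $abc$, together with a fourth vertex and one arrow from it into the triangle. Then $\DD(Q,(abc)^N)$ has orientation data invariant under all Calabi-Yau autoequivalences if and only if $N$ is odd.
\item There is a quiver $Q$ with eight vertices, and no loops or 2-cycles, such that for generic $W$ no orientation data on $\DD(Q,W)$ is invariant under all spherical twists.
\end{enumerate}
\end{mainthm}

\subsection{Structure of the paper}
We begin with a small example, which suggests why parity matters. Section \ref{linalg} contains the linear algebra behind both positive results. In Section \ref{twisted} we apply it to twisted objects and prove Theorem \ref{A}. In Section \ref{noncompact} we prove Theorem \ref{B}, whose first half holds for arbitrary $(-1)$-shifted cotangent stacks. Section \ref{examples} contains the proof of Theorem \ref{C}, and an example showing that the second half of Theorem \ref{B} fails for arbitrary shifted cotangent stacks. We do not know whether it holds for all Calabi-Yau completions.

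The link between orientation data and Hessians comes from \cite{KS} and \cite[Chapter 7]{Dav}. The idea of comparing square roots by intersecting Lagrangians comes from \cite[Section 8.1]{Dav}. Haiden \cite[Section 5.4]{Hai} has used an auxiliary $\mathbb{Z}/2$-grading to construct partial orientation data.

\subsection{Notation and conventions}
The ground field $k$ has characteristic zero, and $K$ denotes an arbitrary extension field. We write $\Witt(K)$ for the Witt group of symmetric bilinear forms. The group $J_2(K)$ of \cite{KS,Dav} is the quotient of $\Witt(K)$ that remembers the signed discriminant and the parity of the rank. The class of a degenerate form means the class of its quotient by the radical. We often use that a form has the same class as its restriction to $I^\perp$, for any totally isotropic subspace $I$.

A monic irreducible $\pi\in K[t]$ gives two residue maps $\Witt(K(t))\to\Witt(K[t]/\pi)$. For $u$ a unit at $\pi$, the first sends $\langle u\pi^i\rangle$ to $\langle\bar u\rangle$ if $i$ is even, and to zero if $i$ is odd. The second does the opposite. By \cite[Theorem 5.3]{Mil}, a class whose second residues all vanish comes from $\Witt(K)$. Taking the second residue at $\pi=t$ shows that
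\begin{equation}\label{scale}
w\in\Witt(K)\ \text{ and }\ \langle t\rangle w=w\text{ in }\Witt(K(t))\quad\Longrightarrow\quad w=0 .
\end{equation}
As in \cite[Section 6.2]{Dav}, an isomorphism of orientation data means an isomorphism of the underlying square roots. References to \cite{Dav} follow the numbering of the thesis.

\section{A basic example}
At a module $M$, the canonical orientation data of $(Q,W)$ is the class of the Hessian of $\tr(W)$ at $M$ \cite[Theorem 7.1.3]{Dav}. In particular it is trivial on the simple modules.

Let $Q$ have two vertices and two arrows $a,b$ in opposite directions, and let $W=(ab)^2$. In dimension vector $(1,1)$ we have $\tr(W)=a^2b^2$. The module $M$ with $a=1$ and $b=0$ is spherical, and the Hessian there has rank one. But $M$ is the universal extension of one simple module by the other, so it is one of the simple objects of a mutated collection. The orientation data of that collection is trivial at $M$. The two choices therefore differ, even over $\Cp$. Thus the hypothesis on $m_3$ in \cite[Theorem 8.3.2]{Dav} cannot be replaced by $\sqrt{-1}\in k$, contrary to the last sentence of that theorem. Davison's result for cluster collections is unaffected.

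Here, rescaling $a$ by $t$ does not change the isomorphism class of $M$, and multiplies $W$ by $t^2$. Had it multiplied $W$ by an odd power of $t$, the Hessian would be equivalent to $t$ times itself, and so would vanish by (\ref{scale}). Our task is to make this argument work for objects that move under rescaling.

\section{Some remarks on self-dual complexes}\label{linalg}
Let $R$ be a principal ideal domain containing $k$.

\begin{defn}
A \emph{self-dual complex} over $R$ is a bounded complex $V$ of finite free modules, with perfect symmetric pairings $V^i\times V^{3-i}\to R$ satisfying $\langle dx,y\rangle+(-1)^{|x|}\langle x,dy\rangle=0$. A \emph{Lagrangian} is a subcomplex equal to its own annihilator. The form
\[
\beta(x,y)=\langle dx,y\rangle
\]
on $V^1$ is symmetric. If $R$ is a field, we denote its Witt class by $\Hess(V)$, and we call a Lagrangian $L$ \emph{tight} if $\Ho^\bullet(L)\to\Ho^\bullet(V)$ is injective.
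\end{defn}

\begin{lem}\label{tight}
Let $L\subset V$ be a Lagrangian over a field, with connecting map $\partial:\Ho^\bullet(V/L)\to\Ho^{\bullet+1}(L)$. Then $\Hess(V)$ is the class of the form $\langle\partial x,y\rangle$ on $\Ho^1(V/L)$. Moreover
\[
\dim\Ho^\bullet(V)\leq 2\dim\Ho^\bullet(L).
\]
Equality holds exactly when $L$ is tight, and in that case $\Hess(V)=0$.
\end{lem}
\begin{proof}
The subspace $L^1$ is isotropic for $\beta$. Its $\beta$-orthogonal is $\{x\in V^1\mid dx\in L^2\}$. This surjects onto $\Ho^1(V/L)$, and on it $\beta$ is the pullback of the stated form. Since $V/L\cong L^\vee[-3]$, the long exact sequence gives $\dim\Ho^\bullet(V)=2\dim\Ho^\bullet(L)-2\operatorname{rank}\partial$. Finally, $L$ is tight if and only if $\partial=0$.
\end{proof}

For a complex over $K[t]$ or $K[t^{\pm1}]$, write $V_a$ for the fibre at $t=a$, and $V_\eta$ for the fibre over $K(t)$.

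\begin{lem}\label{open}
Let $L\subset V$ be a Lagrangian over $K[t^{\pm1}]$. If $L_1$ is tight and $\dim\Ho^\bullet(V_\eta)=\dim\Ho^\bullet(V_1)$, then $\Hess(V_\eta)=0$.
\end{lem}
\begin{proof}
By semicontinuity, $2\dim\Ho^\bullet(L_\eta)\leq2\dim\Ho^\bullet(L_1)=\dim\Ho^\bullet(V_1)=\dim\Ho^\bullet(V_\eta)$. Now apply Lemma \ref{tight}.
\end{proof}

The class $\Hess(V)$ jumps in families. The next lemma says that the jumps do not depend on the model.

\begin{lem}\label{homotopy}
Let $f:V\to V'$ be a quasi-isomorphism of self-dual complexes over $K[t]$ which preserves the pairing on the cohomology of every closed fibre. Then for each $a\in K$,
\[
\Hess(V_\eta)-\Hess(V'_\eta)=\Hess(V_a)-\Hess(V'_a)\quad\text{in }\Witt(K(t)).
\]
In particular the right hand side, as an element of $\Witt(K)$, is independent of $a$.
\end{lem}
\begin{proof}
Localise at a prime $\pi$, with residue field $\kappa$. Diagonalising $\beta$ gives an orthogonal decomposition $V^1=U_\infty\oplus\bigoplus_{i\geq0}U_i$. Here $\beta$ vanishes on $U_\infty$, and equals $\pi^i\beta_i$ on $U_i$, with $\beta_i$ unimodular. Let $w_i\in\Witt(\kappa)$ be the class of the reduction of $\beta_i$. Then $\Hess(V\otimes\kappa)=w_0$, and the first and second residues of $\Hess(V_\eta)$ are $\sum_{i\text{ even}}w_i$ and $\sum_{i\text{ odd}}w_i$.

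We claim that $w_i=w_i'$ for $i\geq1$. For $x,y\in\Ho^1(V/\pi^i)$, take the Bockstein $\pi^{-i}dx\in\Ho^2(V)$, reduce it and $y$ modulo $\pi$, and pair them in $\Ho^\bullet(V\otimes\kappa)$. This defines a form on $\Ho^1(V/\pi^i)\otimes\kappa$, which $f$ preserves. An element $x=\sum x_j$ of $V^1$ satisfies $dx\in\pi^iV^2$ exactly when $x_j\in\pi^{i-j}U_j$ for all $j<i$. For two such elements,
\[
\pi^{-i}\beta(x,y)\equiv\beta_i(x_i,y_i)\pmod\pi .
\]
So our form has class $w_i$, which proves the claim.

It follows that all second residues of $\Hess(V_\eta)-\Hess(V'_\eta)$ vanish. This class therefore comes from $\Witt(K)$, and so equals its first residue at $t-a$. That residue is $w_0-w_0'$.
\end{proof}

\section{Orientation data for twisted objects}\label{twisted}
\subsection{The obstruction element}
Let $\CC$ be a finite-dimensional 3-Calabi-Yau category, as in \cite{Dav}. Thus $\CC$ is a strictly unital $A_\infty$-category with finitely many objects, finite-dimensional morphism complexes, operations $b_n$, and a nondegenerate cyclic pairing of degree three. For a commutative $k$-algebra $R$, let $\tw(\CC_R)$ be the category of twisted objects over $\CC\otimes R$. An object is a list of shifted objects of $\CC$, together with a strictly upper-triangular solution of the Maurer--Cartan equation. This category is again cyclic \cite[Section 4.1]{Dav}, so each $\End(X)$ is a self-dual complex. For $X\in\tw(\CC_K)$ put
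\[
h_\CC(X)=\Hess(\End(X))\in\Witt(K).
\]

A quasi-equivalence $\Phi:\tw(\CC)\to\tw(\CC')$ induces functors $\tw(\CC_R)\to\tw(\CC'_R)$, compatible with base change. To obtain them, extend $\Phi|_\CC$ linearly and pass to twisted objects. We denote all of them by $\Phi$. We call $\Phi$ a \emph{Calabi-Yau equivalence} if it preserves the pairings on $\Ext$ groups over every $K$. This is all the compatibility that we need.

Let $\alpha\in\Hom^1(F,E)$ be closed, and let $E\to X_\alpha\to F$ be the extension that it defines. Put
\[
N_\alpha=\{u\in\Ext^1(E,F)\mid \alpha u=0,\ u\alpha=0\}.
\]
For $u\in N_\alpha$ there is a Massey product $m(\alpha,u,\alpha)\in\Ext^2(F,E)$. Its indeterminacy is $\alpha\Ext^1(F,F)+\Ext^1(E,E)\alpha$, which pairs to zero with $N_\alpha$. So $\langle m(\alpha,u,\alpha),u'\rangle$ is a well-defined form on $N_\alpha$, and Calabi-Yau equivalences preserve it.

\begin{prop}\label{cocycle}
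This form is symmetric. If $l(\alpha)$ denotes its Witt class, then
\[
h_\CC(X_\alpha)=h_\CC(E)+h_\CC(F)+l(\alpha).
\]
\end{prop}
\begin{proof}
Write $\End(X_\alpha)=U\oplus D\oplus P$, where
\[
U=\Hom(E,F),\qquad D=\End(E)\oplus\End(F),\qquad P=\Hom(F,E).
\]
The pairing matches $U$ with $P$, and $D$ with itself. The differential is $d_0+d_1+d_2$, where $d_0$ preserves the summands, $d_1=b_2(\alpha,-)+b_2(-,\alpha)$ maps $U\to D\to P$, and $d_2=b_3(\alpha,-,\alpha)$ maps $U\to P$.

Let $Z^1$ denote $d_0$-cocycles of degree one. The subspace $I=Z^1(D)\oplus P^1$ is isotropic for $\beta$. Its orthogonal is $\widetilde N\oplus D^1\oplus P^1$, where $\widetilde N$ consists of those $u\in Z^1(U)$ for which $d_1u$ is $d_0$-exact. These are the cocycles representing elements of $N_\alpha$. Choose a linear map $s:\widetilde N\to D^1$ with $d_0s(u)=-d_1u$. Then
\[
d(u+s(u))=d_2u+d_1s(u)\in P^2,
\]
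and this is the usual cocycle representing $m(\alpha,u,\alpha)$. So the elements $u+s(u)$ are $\beta$-orthogonal to $D^1\oplus P^1$, and on them $\beta$ is the pullback of our form on $N_\alpha$. On $D^1\oplus P^1$ the form $\beta$ is pulled back from the form $\langle d_0-,-\rangle$ on $D^1$, whose class is $h_\CC(E)+h_\CC(F)$.
\end{proof}

Apply the proposition in a minimal model for the objects $E$ and $F$. It then says that $l(\alpha)$ is the class of the quadratic part of the potential at $X_\alpha$. So its image in $J_2(K)$ is the obstruction element of \cite[Section 5.2]{KS} and \cite[Section 6.3]{Dav}. By those sections, orientation data up to isomorphism is a constructible $J_2$-valued function $g$ on quasi-isomorphism classes of objects which satisfies the \emph{cocycle condition}
\begin{equation}\label{cc}
g(X_\alpha)=g(E)+g(F)+l(\alpha).
\end{equation}
We use the sign convention of \cite{KS}. By passage to generic points and Noetherian induction, $g$ is determined by its values over all fields $K$.

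\subsection{The canonical orientation data}
A \emph{Lagrangian sub-bimodule} of $\CC$ is a collection $L$ of graded subspaces of the morphism spaces, equal to its own annihilator, such that $b_n$ takes values in $L$ whenever one of its arguments lies in $L$. The main example is $\CC^{\geq2}$, for the categories of \cite[Theorem 6.4.2]{Dav}. Matrices with entries in $L$ form a Lagrangian sub-bimodule of $\tw(\CC_R)$, which we also call $L$. Davison's canonical orientation data is the square root given by the superdeterminant of $L(X,X)$.

\begin{prop}\label{canonical}
If $\CC$ has a Lagrangian sub-bimodule, then $h_\CC(X)$ depends only on the quasi-isomorphism class of $X$, and $h_\CC(X[1])=-h_\CC(X)$. The image of $h_\CC$ in $J_2$ is the canonical orientation data.
\end{prop}
\begin{proof}
Suppose that $Z$ is quasi-isomorphic to zero, so that $\mathrm{id}_Z=ds$ for some $s$. Each cocycle $x\in L(Z,Z)$ is then, up to sign, the differential of $b_2(s,x)\in L(Z,Z)$. So $L(Z,Z)$ is acyclic, and $h_\CC(Z)=0$ by Lemma \ref{tight}.

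Now regard a quasi-isomorphism $X\to X'$ as an element $\alpha\in\Hom^1(X[1],X')$. Then $N_\alpha=0$, and $X_\alpha$ is quasi-isomorphic to zero. Proposition \ref{cocycle} gives $h_\CC(X')=-h_\CC(X[1])$. Comparing with the case $X'=X$ proves the first two statements.

The last statement is Davison's calculation. The linear algebra of \cite[Theorem 8.1.2]{Dav} identifies the square roots defined by the two Lagrangians $L(X,X)$ and $\End^{\geq2}(X)$ of $\End(X)$. The proof of \cite[Theorem 7.1.3]{Dav} identifies the class of the second with that of $\beta$ on $\End^1(X)/\ker d$.
\end{proof}

\subsection{Invariance}
An \emph{odd grading} of $\CC$ is an extra $\mathbb{Z}$-grading of its morphism spaces, called weight, which is preserved by the $b_n$ and for which the pairing matches weight $w$ with weight $N-w$, for a fixed odd integer $N$.

\begin{thm}\label{main}
Let $\CC$ and $\CC'$ be finite-dimensional 3-Calabi-Yau categories with Lagrangian sub-bimodules. Suppose that $\CC$ has an odd grading and that $\CC'$ is minimal. Then for every Calabi-Yau equivalence $\Phi:\tw(\CC)\to\tw(\CC')$, every field $K\supset k$ and every $X\in\tw(\CC_K)$,
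\[
h_\CC(X)=h_{\CC'}(\Phi X).
\]
\end{thm}
\begin{proof}
Put $\delta(X)=h_\CC(X)-h_{\CC'}(\Phi X)$. Since $\Phi$ preserves $l$, Propositions \ref{cocycle} and \ref{canonical} show that $\delta$ is additive on triangles. It also commutes with field extension. The objects of $\CC'$ generate $\tw(\CC'_K)$ under shifts and cones. So it is enough to prove that $\delta(X)=0$ when $X$ is defined over $k$ and $\Phi X$ is quasi-isomorphic to an object $y$ of $\CC'$. By minimality $h_{\CC'}(y)=0$, and so
\begin{equation}\label{e1}
\delta(X)=h_\CC(X).
\end{equation}

Let $R=k[t^{\pm1}]$. Multiplying weight $w$ by $t^w$ is a strict automorphism of $\CC\otimes R$, which multiplies the pairing by $t^N$. Applying it to $X$ gives an object $\widetilde X\in\tw(\CC_R)$ with $\widetilde X_1=X$. The complex $\End(\widetilde X)$ is isomorphic to $\End(X)\otimes R$ with its pairing multiplied by $t^N$. As $N$ is odd,
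\begin{equation}\label{e2}
h_\CC(\widetilde X_\eta)=\langle t\rangle\,h_\CC(X).
\end{equation}
The objects $\widetilde X_\eta$ and $X\otimes k(t)$ are built from the same list of shifted objects of $\CC$. By additivity,
\begin{equation}\label{e3}
\delta(\widetilde X_\eta)=\delta(X)\quad\text{in }\Witt(k(t)).
\end{equation}

Next let $Y=\Phi\widetilde X$, and consider the Lagrangian $L'(Y,Y)\subset\End(Y)$. The complex $\End(y)$ has zero differential, so $L'(y,y)$ is tight. Since $L'$ is a sub-bimodule, the map $\Ho^\bullet L'(-,-)\to\Ext^\bullet(-,-)$ is a natural transformation of bifunctors on the homotopy category. Hence $L'(Y_1,Y_1)$ is tight too. Furthermore
\[
\dim\Ext^\bullet(Y_\eta,Y_\eta)=\dim\Ext^\bullet(\widetilde X_\eta,\widetilde X_\eta)=\dim\Ext^\bullet(X,X)=\dim\Ext^\bullet(Y_1,Y_1).
\]
Lemma \ref{open} now gives $h_{\CC'}(Y_\eta)=0$, that is, $\delta(\widetilde X_\eta)=h_\CC(\widetilde X_\eta)$. Together with (\ref{e1}), (\ref{e2}) and (\ref{e3}), this says that $\delta(X)=\langle t\rangle\delta(X)$. So $\delta(X)=0$ by (\ref{scale}).
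\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We have $\DD(Q,W)=\tw(\CC)$, where $\CC$ is the Koszul dual of the Ginzburg algebra \cite[Section 4.2]{Dav}. It is minimal, since $W$ has no terms of length less than three, and $\CC^{\geq2}$ is a Lagrangian sub-bimodule. The same holds for $(Q',W')$. Let $W$ have degree $N$. Give the degree one generator attached to an arrow $a$ the weight $\deg(a)$, and its dual the weight $N-\deg(a)$. Give $\CC^0$ weight zero and $\CC^3$ weight $N$. This is an odd grading, so Theorem \ref{main} applies.
\end{proof}

The theorem has a consequence that does not mention orientation data. For $\mathbf d\in\mathrm K_0(\DD(Q,W))=\mathbb{Z}^{Q_0}$, let $q_Q(\mathbf d)=\sum_i d_i^2-\sum_{a:i\to j}d_id_j$ be the Tits form.

\begin{cor}
Every equivalence as in Theorem \ref{A} takes $q_Q$ to $q_{Q'}$ modulo two.
\end{cor}
\begin{proof}
Modulo two, the rank of $h_\CC(X)$ is $\dim\End^{\leq1}(X)+\dim\Ext^{\leq1}(X,X)$. The first term equals $\frac12\dim\End(X)$, which is congruent to $q_Q([X])$. The equivalence preserves both the second term and $h_\CC(X)$.
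\end{proof}

\section{Noncompact Calabi-Yau categories}\label{noncompact}
For $A$ of finite type, let $\MM_A$ be its derived moduli stack of objects. Bozec, Calaque and Scherotzke \cite{BCS} prove that $\MM_{\Pi_3(A)}\simeq\mathrm T^*[-1]\MM_A$ as $(-1)$-shifted symplectic stacks, where the form on the left is the one induced by the Calabi-Yau structure. So Theorem \ref{B} is a statement about shifted cotangent stacks. Its two halves follow from Theorems \ref{cot} and \ref{global}.

\subsection{Constructible square roots}
Let $\MM$ be a derived Artin stack, locally of finite presentation over $k$. We allow higher stacks, and unions of open substacks of this kind. Put $\XX=\mathrm T^*[-1]\MM$. The projection to $\MM$ is a Lagrangian fibration, and the zero section is Lagrangian \cite{Cal}. In particular $V=\mathbb T_\XX[-1]$ has a nondegenerate symmetric form with values in $\mathcal O[-3]$, and $L=\mathbb T_{\XX/\MM}[-1]$ is a Lagrangian for it, in the homotopical sense. The canonical square root is the super line bundle $\det L$, with the resulting isomorphism $(\det L)^{\otimes2}\cong\det V$.

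After pullback to a principal ideal domain $R$, the pair $(V,L)$ has a strict model as in Section \ref{linalg}. Indeed, let $P=V/L$. The connecting map defines a symmetric form $P\otimes P\to R[-2]$. By Ranicki's algebraic Thom construction \cite[Section 3]{Ran}, $V$ is recovered as $P\oplus P^\vee[-3]$, with the tautological pairing and with differential twisted by this form. We may represent $P$ by a bounded complex of finite free modules. As $2$ is invertible, we may represent the form by a strictly symmetric chain map.

For $x\in\XX(K)$, let $h_\MM(x)$ be $\Hess$ of such a model. By Lemma \ref{tight}, it is the class of the form on $\Ho^1(x^*V/x^*L)$ given by the connecting map, so it does not depend on the model. As in Proposition \ref{canonical}, its image in $J_2(K)$ is the class of the canonical square root. (This fixes the signs in the definition of that square root. They are immaterial if $\sqrt{-1}\in k$.)

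Scaling the fibres gives a map $\rho:\mathbb A^1\times\XX\to\XX$, with $\rho_1$ the identity and $\rho_0$ the projection onto the zero section. For invertible $t$, the automorphism $\rho_t$ preserves $L$ and multiplies the Liouville form by $t$. It therefore multiplies the pairing and the Lagrangian structure by $t$.

\begin{thm}\label{cot}
Every equivalence $\mathrm T^*[-1]\MM\simeq\mathrm T^*[-1]\MM'$ preserving the 2-forms identifies $h_\MM$ with $h_{\MM'}$ at every field-valued point. The canonical square roots are therefore constructibly isomorphic.
\end{thm}
\begin{proof}
Identify both stacks with $\XX$, and use primes for the structures coming from $\MM'$. Put $\delta=h_\MM-h_{\MM'}$. Given $y:\mathbb A^1_K\to\XX$, the two Lagrangians give two strict models of $y^*V$, to which Lemma \ref{homotopy} applies. Hence
\begin{equation}\label{const}
\delta(y_\eta)=\delta(y_0)=\delta(y_1).
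\end{equation}
Taking $y_t=\rho'_t(x)$, we see that it is enough to prove $\delta(x)=0$ for $x$ in the zero section $\MM'$. At such a point the tangent complex of the zero section is a complement to $L'$. So $x^*L'$ is tight, and $\delta(x)=h_\MM(x)$.

Now use the other scaling action, and put $y_t=\rho_t(x)$. Since $\rho_t$ is an automorphism for $t\neq0$, we have $\dim\Ho^\bullet(y_\eta^*V)=\dim\Ho^\bullet(x^*V)$. Lemma \ref{open}, applied to $y^*L'$, gives $h_{\MM'}(y_\eta)=0$. Therefore, by (\ref{const}),
\[
\delta(x)=\delta(y_\eta)=h_\MM(y_\eta)=\langle t\rangle h_\MM(x)=\langle t\rangle\delta(x).
\]
So $\delta(x)=0$ by (\ref{scale}).
\end{proof}

\subsection{Algebraic square roots}
Now let $k=\Cp$. Isomorphisms between the two square roots form a double cover of $\XX$, and Theorem \ref{cot} does not determine its monodromy around a cycle of curves. To find this monodromy we repeat the argument in real topological K-theory.

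We recall what we need about the Grothendieck--Witt group $\GW(Y)$ of a quasi-projective scheme $Y$. Each perfect complex with a nondegenerate symmetric form has a class in $\GW(Y)$. If the complex has a Lagrangian $\Lambda$, its class is the hyperbolic class $\hyp(\Lambda)$, which depends only on $[\Lambda]\in\mathrm K_0(Y)$. The same group is obtained from orthogonal vector bundles \cite{Sch}. Reducing from $\mathrm O(n,\Cp)$ to $\mathrm O(n)$ therefore gives a natural ring homomorphism $\GW(Y)\to\KO(Y(\Cp))$. It takes $\hyp(\Lambda)$ to the underlying real class of $\Lambda$, which has $w_1=0$.

Given two Lagrangians $L_1,L_2$ in a pullback of $V$, the homotopy intersection
\[
P(L_1,L_2)=(L_1\times_VL_2)[2]
\]
has a nondegenerate symmetric form with values in $\mathcal O$. Its determinant is $\det L_1\otimes\det L_2\otimes(\det V)^{-1}$. Trivialisations of this line with square one correspond to isomorphisms between the square roots $\det L_1$ and $\det L_2$. So the double cover of such isomorphisms has class $w_1(P(L_1,L_2))$.

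Given three Lagrangians, the shifted triple intersection is a Lagrangian in the sum $P(L_1,L_2)\oplus P(L_2,L_3)\oplus P(L_3,L_1)$ \cite{BB}. Also $P(L_3,L_1)$ is $P(L_1,L_3)$ with the opposite form, so their sum is hyperbolic on $P(L_1,L_3)$. In $\mathrm K_0$, the triple intersection minus $P(L_1,L_3)$ is $[L_2]-[V]=[L_2^\vee]$. Hence
\begin{equation}\label{triple}
[P(L_1,L_2)]+[P(L_2,L_3)]=[P(L_1,L_3)]+\hyp(L_2).
\end{equation}

\begin{thm}\label{global}
In Theorem \ref{cot}, let $k=\Cp$ and $\MM'=\MM_B$, where $B$ is the derived category of a smooth projective variety, or a finite-dimensional algebra of finite global dimension. Then the canonical square roots are isomorphic algebraically on $\XX$.
\end{thm}
\begin{proof}
Their parities agree by Theorem \ref{cot}. Let $\mathcal P\to\XX$ be the double cover of isomorphisms between them.

We first show that $x^*\mathcal P$ is trivial for every map $x:\Sigma\to\MM'\subset\XX$ from a projective curve, possibly singular. Define $y:\mathbb A^1\times\Sigma\to\XX$ by $y_t=\rho_t\circ x$. Over $\Gm\times\Sigma$, the action identifies $(y^*V,y^*L)$ with the pullback of $(x^*V,x^*L)$, with form multiplied by $t$. Under this identification $y^*L'$ becomes a family $L'_t$ of Lagrangians of $x^*V$. Let $\Lambda$ be the Lagrangian of $x^*V$ given by the zero section $\MM'$.

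The complex $P(L'_t,\Lambda)$ vanishes along $t=1$. Since $\Sigma$ is proper, it vanishes on $T\times\Sigma$ for some cofinite subset $T\subset\Gm$ containing $1$. Put $p=[P(x^*L,\Lambda)]\in\GW(\Sigma)$. By (\ref{triple}),
\[
y^*[P(L,L')]=\langle t\rangle\,p+\hyp(y^*L')\quad\text{in }\GW(T\times\Sigma).
\]
The left hand side and the last term extend to $\mathbb A^1\times\Sigma$. So their images in $\KO$ are pulled back from $\{1\}\times\Sigma$. Subtracting the equation at $t=1$, we obtain
\[
(\langle t\rangle-1)\,p=0\quad\text{in }\KO\big((T\times\Sigma)(\Cp)\big).
\]
The equation at $t=1$ also shows that $w_1(p)$ is the class of $x^*\mathcal P$.

Restrict to the product of a small circle around $t=0$ with a loop $\gamma$ in $\Sigma(\Cp)$. Let $\mu$ and $\lambda$ be the M\"obius bundles on the two factors. Then $\langle t\rangle$ restricts to $\mu$, and $p$ restricts to $n+\epsilon(\lambda-1)$, where $\epsilon\in\{0,1\}$ is the value of $w_1(p)$ on $\gamma$. Thus
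\[
n(\mu-1)+\epsilon(\mu-1)(\lambda-1)=0.
\]
Restriction to the first circle shows that $n(\mu-1)=0$. But $(\mu-1)(\lambda-1)$ has second Stiefel--Whitney class $w_1(\mu)w_1(\lambda)\neq0$. So $\epsilon=0$, as required.

Now suppose that $\mathcal P$ is nontrivial on $\MM'$. Then the two points of some fibre lie in one connected component of $\mathcal P|_{\MM'}$. They can be joined there by a chain of maps from smooth connected curves $C_i$, since this can be done in each connected chart of an atlas. We may assume that there are at least two curves, and that the two endpoints on each are distinct. Each map $C_i\to\MM_B$ is a bounded complex with coherent cohomology, either on the product of $C_i$ with the variety or over $B\otimes\mathcal O_{C_i}$. It therefore extends to the smooth completion $\overline C_i$, and the extension is perfect by regularity. Patching these perfect complexes at the endpoints gives a map to $\MM'$ from a cycle of smooth projective curves. By construction $\mathcal P$ has nontrivial monodromy around this cycle, which contradicts the first part of the proof.

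So $\mathcal P$ is trivial on $\MM'$. Finally, $\rho'$ is an $\mathbb A^1$-deformation retraction of $\XX$ onto $\MM'$, and double covers are $\mathbb A^1$-invariant. Hence $\mathcal P$ is trivial on $\XX$.
\end{proof}

\section{Failure of invariance -- Examples}\label{examples}
\subsection{Spherical twists}
Let $S\in\DD(Q,W)$ be spherical. The twist $T_SE$ is the cone of the evaluation map $\Hom(S,E)\otimes S\to E$, and $T_S$ is a quasi-equivalence \cite[Section 5]{Sei}. It is a Calabi-Yau equivalence. Indeed, the pairing is determined by composition and the trace $\langle f,\mathrm{id}\rangle$ on $\Ext^3(E,E)$. The morphism $T_Sf$ is a triangular matrix with diagonal entries $f$ and $(f\circ-)\otimes\mathrm{id}_S$, and the second entry has trace zero for degree reasons.

Write $h$ for the canonical orientation data, and $\chi$ for the Euler form of $\DD(Q,W)$. Up to an overall sign, $\chi(\mathbf d,\mathbf e)=\sum_{a:i\to j}(d_ie_j-d_je_i)$.

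\begin{lem}\label{crit}
Suppose that each vertex of $Q$ is joined to some other vertex by exactly one arrow, counting both directions. Suppose that $M$ is spherical, that $h(M)$ has odd rank, and that $\chi(M,E)=\pm1$ for some $E$. Then no orientation data on $\DD(Q,W)$ is invariant under all spherical twists.
\end{lem}
\begin{proof}
For any spherical $S$ and any $E$, regard evaluation as a class $\alpha\in\Ext^1(\Hom(S,E)\otimes S[1],E)$. If $u\alpha=0$, then every component $E\to S[n]$ of $u$ composes to zero with all of $\Ext^\bullet(S,E)$. By Calabi-Yau duality $u=0$. So $l(\alpha)=0$, and by (\ref{cc}) any orientation data $g$ satisfies
\begin{equation}\label{twist}
g(T_SE)=g(E)-\chi(S,E)\,g(S).
\end{equation}
Suppose that $g$ is invariant, and that $Q$ has no loops, as will be the case below. Then the simple modules are spherical, and (\ref{twist}) shows that $g$ vanishes on them and on $M$. But $g-h$ is additive on triangles, and vanishes on the simple modules. So $h(M)=g(M)=0$, a contradiction.
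\end{proof}

\noindent The absence of loops is to be read as a hypothesis of Lemma \ref{crit}.

For a module $M$, the space $\End^1(M)$ is the space of representations of $Q$ with the same dimension vector, and $\beta$ is the Hessian of $\tr(W)$ at $M$ \cite[Section 7.1]{Dav}. If $\Ext^0(M,M)=k$, then
\begin{equation}\label{rank}
\operatorname{rank}\beta=\dim\End^1(M)-\dim\End^0(M)+1-\dim\Ext^1(M,M).
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Label the arrows $a:1\to2$, $b:2\to3$, $c:3\to1$ and $\infty\to1$. If $N$ is odd, give $a$ degree one and the other arrows degree zero, and apply Theorem \ref{A}.

Let $N$ be even. The Jacobi relations kill exactly the paths containing $3N-1$ arrows of the triangle. Let $M$ be the projective module spanned by the paths starting at $\infty$. Its dimension vector is
\[
(d_\infty,d_1,d_2,d_3)=(1,N,N,N-1).
\]
It has endomorphism algebra $k$ and no self-extensions, so it is spherical. By (\ref{rank}),
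\[
\operatorname{rank}\beta=(3N^2-N)-(3N^2-2N+2)+1=N-1,
\]
which is odd. The Euler pairing of $M$ with the simple module at $2$ is $\pm(d_1-d_3)=\pm1$. Since $Q$ has no loops, Lemma \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Take vertices $p_i$ and $q_i$ for $i\in\mathbb Z/3$, and two more vertices $o$ and $\infty$. Take one arrow $\infty\to o$, and the fifteen arrows
\[
y_{ij}:p_i\to q_j\ \ (i\neq j),\qquad z_j:q_j\to o,\qquad x_i:q_i\to p_i,\qquad a_i:o\to p_i.
\]
There are no loops or 2-cycles. Give each $x_i$ weight one, each $a_i$ weight two, and the other arrows weight zero. There are no cycles of weight less than two. Those of weight two are six triangles and three squares. Writing paths from left to right, every potential therefore has the form
\[
W=\sum_{i\neq j}\lambda_{ij}\,a_iy_{ij}z_j+\sum_{\{i,j\}}\mu_{ij}\,x_iy_{ij}x_jy_{ji}+(\text{terms of weight at least }3).
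\]
The only genericity we need is that the nine coefficients $\lambda_{ij},\mu_{ij}$ are nonzero.

Let $M$ be zero at $\infty$ and one-dimensional at the other vertices, with
\[
a_i=x_i=0,\qquad z_j=1,\qquad y_{i,i+1}=\lambda_{i,i+1}^{-1},\qquad y_{i,i-1}=-\lambda_{i,i-1}^{-1}.
\]
This is a nilpotent representation with endomorphism algebra $k$. The derivatives $\partial W/\partial a_i$ vanish on it by the choice of the $y_{ij}$. The other derivatives vanish because all their terms have positive weight. So $M$ is an object of $\DD(Q,W)$.

Restrict the Hessian of $\tr(W)$ at $M$ to the nine coordinates $(y_{i,i+1})$, $(x_i)$, $(a_i)$. It has block form
\[
\begin{pmatrix}0&0&D\\0&C&*\\D&*&*\end{pmatrix},\qquad
D=\operatorname{diag}(\lambda_{i,i+1}),\qquad
C=\begin{pmatrix}0&\mu_{01}&\mu_{02}\\ \mu_{01}&0&\mu_{12}\\ \mu_{02}&\mu_{12}&0\end{pmatrix}.
\]
Since $\det C=2\mu_{01}\mu_{02}\mu_{12}\neq0$, the rank of $\beta$ is at least nine. By (\ref{rank}) it equals $15-7+1-\dim\Ext^1(M,M)$. So the rank is exactly nine, and $M$ is spherical. Its Euler pairing with the simple module at $\infty$ is $\pm1$, and Lemma \ref{crit} applies.
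\end{proof}

In both examples the twists along $M$ of the simple modules form a second cluster collection generating the category. It has the same quiver with potential as the first. By (\ref{twist}), its canonical orientation data is different.

\subsection{A shifted cotangent scheme}
We finish by showing that the conclusion of Theorem \ref{global} can fail for a general $\MM'$.

\begin{examp}
Work over $\Cp$. On $U=\Gm\times\mathbb A^4$, with coordinates $u$ and $v,\xi,r,s$, consider
\[
f=v\big(\xi(u^2-1)+r^2-s^2\big).
\]
This is linear in the two coordinates $\xi$ and $r+s$. So its derived critical locus $\XX_0$ is $\mathrm T^*[-1]\MM_0$, where $\MM_0$ is the derived zero locus of $v(u^2-1)$ and $v(r-s)$ in the space with coordinates $u,v,r-s$. The scheme $\MM_0$ is connected, and the canonical square root on $\XX_0$ is isomorphic to the restriction of the canonical bundle of $U$.

The open subset $\{v\neq0\}$ of $\MM_0$ consists of two smooth curves $Z_\pm\cong\Gm$, on which $u=\pm1$. Glue $Z_+$ to $Z_-$ by $v\mapsto v^{-1}$ to obtain a derived scheme $\MM$, and put $\XX=\mathrm T^*[-1]\MM$.

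The automorphism $\sigma:(s,\xi)\mapsto(us,\xi+s^2)$ of $U$ preserves $f$ and $v$, so it acts symplectically on $\XX_0$. Over $v\neq0$, the critical locus of $f$ along the fibres of $v$ is the smooth scheme $Z_+\sqcup Z_-$, which $\sigma$ fixes pointwise. There $\XX_0$ is, equivariantly, the Lagrangian intersection of this scheme with the zero section of $\mathrm T^*\Gm$. So $\sigma$ is equivalent to the identity over $v\neq0$, and descends to a symplectic automorphism of $\XX$.

On $\XX_0$, the automorphism $\sigma$ lifts to the square root through its Jacobian determinant, which is $u$. As $\XX_0$ is connected, the only other lift is $-u$. Each lift acts by opposite signs over $Z_+$ and $Z_-$, so neither descends to $\XX$. The canonical square root on $\XX$ and its pullback under $\sigma$ are therefore not algebraically isomorphic, although they are constructibly isomorphic by Theorem \ref{cot}.
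\end{examp}

\end{document}
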